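# Exact Ruelle-Pollicott Decay of Out-of-Time-Order Correlators in Kicked Ising Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on kicked Ising chains of up to twelve spins suggests that the out-of-time-order correlator (OTOC) relaxes at a rate $\alpha\approx2\bar g$, where $\bar g$ is the Liouvillian gap at vanishing dissipation. Here we compute both quantities exactly in infinite spin-1/2 systems with finite-range couplings. We take a kicked Ising chain of any length, with generic parameters, and continue it on one side by a solvable tail, which can be chosen free of disorder. We prove that $\bar g$ exists, is positive and is set by the leading Ruelle-Pollicott resonance, and that $\alpha=2\bar g$ for generic operators on the chain. We also show that the factor of two depends on the geometry. For a spin between two tails we obtain both rates in closed form and find $0<\alpha<\bar g$.

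## I. Introduction

Reversible dynamics can erase local information exponentially fast. In classical chaos the corresponding rates are the Ruelle-Pollicott (RP) resonances, and in quantum maps the same resonances control the relaxation of the OTOC [1]. For spin chains, resonances have been defined by truncating the operator space [2,3]. Mori proposed to obtain the leading one from the gap $g(\gamma)$ of a weakly dissipative extension [4],

$$\bar g=\lim_{\gamma\to0^+}\ \lim_{\text{size}\to\infty}g(\gamma).\tag{1}$$

This proposal has been developed through operator-spreading arguments [5,6] and in a random circuit at infinite local dimension, where the OTOC was also computed [7]. For Clifford circuits, Kim, Kim and Lee related the gap to the weight of Pauli strings, and they bounded the gap of doped circuits at strong dissipation [8].

Duarte, García-Mata and Wisniacki [9] compared $\bar g$ with the OTOC decay rate $\alpha$ of the end spin of a kicked Ising chain. They extrapolated $\bar g$ at ten spins, fitted $\alpha$ at twelve, and found $\alpha\approx2\bar g$.

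The closest exact results concern closed systems. Fritzsch and Claeys showed that OTOCs decay twice as fast as two-point functions in a system coupled to an infinite-dimensional, Haar-random bath [10]. Fritzsch, Alves, Rampp and Claeys recovered this behavior in a Floquet circuit [11]. Their period sweeps through the whole chain, so its depth grows with the system size, and their solution uses the maximally chaotic eigenspace of a spatial transfer matrix. Neither work determines the limit (1).

Here we prove the relation of Ref. [9] for kicked Ising systems with a strict light cone and the same bulk dephasing. The system is a finite chain, the *head*, continued by a solvable *tail*. We obtain (i) the OTOC at all times, (ii) the limiting Liouvillian spectrum at every $\gamma>0$, (iii) the equality $\alpha=2\bar g$ for generic operators, and (iv) an exact counterexample when tails are attached on both sides. The head may be the chain of Ref. [9] at any length. The homogeneous infinite chain is not covered.

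## II. Many-Body System: Kicked Ising Chain with a Solvable Tail

Let $X_v,Y_v,Z_v$ be the Pauli operators at site $v$. The $k$th kick and the free interval after it give $F_k=U^{(k)}_{\rm free}U_{\rm kick}$, where

$$U^{(k)}_{\rm free}=\exp\Big(i\sum_{\{v,v'\}}J^{(k)}_{vv'}Z_vZ_{v'}+i\sum_vh^z_vZ_v\Big),\qquad U_{\rm kick}=\exp\Big(i\sum_vh^x_vX_v\Big).$$

The couplings depend only on the parity of $k$, so the Floquet operator is $U=F_2F_1$. Times and rates refer to this period of two kicks. We write $A(t)=U^{-t}AU^t$, $\langle A\rangle$ for the normalized trace, and $\|A\|^2=\langle A^\dagger A\rangle$.

The head is an open chain on sites $0,\dots,m-1$, with arbitrary constant parameters $J_j,h^x_j,h^z_j$. Its evolution over one kick is $u_F$, and we set $u=u_F^2$ and $Z=Z_{m-1}$. The tail is either of the following.

*Random chain.* The sites $v_1,\dots,v_N$ form a self-dual chain [12], with $J=h^x=\pi/4$. The static fields are $h^z_{v_j}=\beta_j\pi/4$, where the $\beta_j\in\{0,1\}$ are independent fair bits.

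*Clean strip.* Take two ladders, with $N$ and $2N$ rungs and sites $(j,a)$, $a\in\{0,1\}$. All their leg couplings, rung couplings and fields $h^x,h^z$ equal $\pi/4$. Call $(j,a)$ *black* in interval $k$ if $j+a+k$ is even, and *white* otherwise. In each interval, couple the black site of rung $j$ in the first ladder to the black site of rung $2j$ in the second, with strength $\pi/8$. Put $v_j=(j,0)$ in the first ladder.

Rung $j$ of the first ladder and rungs $2j-1,2j$ of the second form *cell* $j$. The strip is therefore a chain of identical six-spin cells. In the random chain, cell $j$ is the site $v_j$. The second ladder takes over the role of the disorder, in the spirit of Ref. [13]. An overline denotes the average over the $\beta_j$. **For the strip no average is taken.**

Head and tail are joined by the *link* $\exp(i\theta ZZ_{v_1})$, which acts in even intervals only.

We call the head *regular* if $\sin2\theta$, all $\sin2J_j$ and all $\sin2h_j^x$ are nonzero, and the map $A\mapsto u_F^\dagger Au_F$ has no pair of eigenvalues $\mu,-\mu$. The last condition says that a resultant, which is a trigonometric polynomial in the parameters, does not vanish. It holds at $J=h^z=1$, $h^x=0$, where the eigenvalues are $e^{in}$ with $n$ an integer. Hence almost all heads are regular. On the line $J=h^z=1$ studied in Ref. [9], with $\sin2\theta\ne0$, only finitely many $h^x$ modulo $\pi$ are excluded for each $m$.

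## III. Ruelle-Pollicott Resonances

A self-dual chain acts on its neighbor as a perfect dephaser [14], and we will see that the strip does too. For a head operator let $A_\pm=(A\pm ZAZ)/2$. With $K_0=\cos\theta\,u$ and $K_1=i\sin\theta\,Zu$, define

$$\mathcal M(A)=K_0^\dagger AK_0+K_1^\dagger AK_1=u^\dagger(A_++\cos2\theta\,A_-)u,$$

$$\mathcal E(A)=K_0^\dagger AK_1+K_1^\dagger AK_0=i\sin2\theta\,u^\dagger A_-Zu.$$

Then

$$\|A\|^2-\|\mathcal M(A)\|^2=\sin^2 2\theta\,\|A_-\|^2.\tag{2}$$

Equation (3) below identifies the eigenvalues $\lambda_i$ of $\mathcal M$ on traceless operators as the RP resonances of the head observables. Let $\rho=\max_i|\lambda_i|$.

**Lemma 1.** *For a regular head, $\rho<1$.*

*Proof.* Let $\mathcal M(A)=\lambda A$ with $|\lambda|=1$. By Eq. (2), $A$ commutes with $Z$, so $u^\dagger Au=\lambda A$. Regularity then makes $A$ an eigenoperator of conjugation by $u_F$. The algebra $\mathcal C$ of operators commuting with $A$ is therefore invariant under this conjugation and its inverse.

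Suppose $\mathcal C$ contains $Z_j$ and all operators on sites beyond $j$, as it does for $j=m-1$. Since $u_F^\dagger Z_ju_F=\cos2h_j^x\,Z_j\pm\sin2h^x_j\,Y_j$, it contains all operators on site $j$. It also contains $u_FX_ju_F^\dagger$, which is $\exp(2iJ_{j-1}Z_{j-1}Z_j)$ times a unitary on sites $\ge j$. Hence $Z_{j-1}\in\mathcal C$. By induction $A$ is a multiple of the identity. ∎

## IV. Out-of-Time-Order Correlator

For traceless Hermitian $W,V$, define

$$O(t;W,V)=\lim_{N\to\infty}\overline{\langle W(t)VW(t)V\rangle},\qquad \alpha=-\limsup_{t\to\infty}\frac1t\ln|O(t;W,V)|.$$

The limit in $N$ exists because of the light cone. The correlator $O_1^{zz}(l,t)$ of Ref. [9] corresponds to $W=Z_0$, $V=Z_l$.

Let $w$ be the Floquet operator of the tail alone, and put $e_s=w^{-s}Z_{v_1}w^s$. The next lemma, proved in Appendix A, says that the $e_s$ behave as freely independent variables in every product that enters an OTOC.

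**Lemma 2.** *Suppose the indices of a word $e_{s_1}\cdots e_{s_p}$, read cyclically, split into four possibly empty stretches that rise, fall, rise and fall. If the relations $e_s^2=1$ do not reduce it to the empty word, then $\overline{\langle e_{s_1}\cdots e_{s_p}\rangle}=0$ for large $N$.*

**Theorem 1.** *Let $W,V$ act on the head, and put $W_n=\mathcal M^n(W)$ and $V_n=(\mathcal M^\dagger)^n(V)$. Then*

$$\lim_{N\to\infty}\langle W(t)V\rangle=\langle W_tV\rangle,\tag{3}$$

$$O(t;W,V)=\langle(W_tV)^2\rangle+\sum_{r=1}^{t}\big\langle(\mathcal E(W_{t-r})V_{r-1})^2\big\rangle,\tag{4}$$

$$O(t;W,Z_{v_1})=\|W_t\|^2.\tag{5}$$

*Proof.* In the interaction picture of the tail,

$$U^t=w^t\sum_{a\in\{0,1\}^t}K_a\otimes e^a,\qquad K_a=K_{a_t}\cdots K_{a_1},\qquad e^a=e_t^{a_t}\cdots e_1^{a_1}.$$

Insert this into $W(t)$ and group the pairs $(a,b)$ by the largest $r$ with $a_r\ne b_r$. All later letters cancel, which leaves

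$$W(t)=W_t\otimes1+\sum_{r=1}^t\ \sum_{a,b\in\{0,1\}^{r-1}}K_a^\dagger\,\mathcal E(W_{t-r})K_b\otimes(e^a)^\dagger e_re^b.\tag{6}$$

The tail factors $P$ in Eq. (6) are distinct reduced words, and each rises and then falls. Lemma 2 gives $\overline{\langle P^\dagger P'\rangle}=\delta_{PP'}$. Only diagonal terms therefore survive in $\overline{\langle W(t)^\dagger VW(t)V\rangle}$. Summing them with $\sum_aK_aVK_a^\dagger=V_{r-1}$ gives Eq. (4).

For Eq. (5), note that $Z_{v_1}=e_0$, and that $P^\dagger e_0P'e_0$ reduces to the empty word only if $P=P'=1$. Finally, each $P\ne1$ contains its latest letter once. Appendix A shows that such a word is traceless without averaging, which gives Eq. (3). ∎

Equation (4) has the structure found for the baths of Refs. [10,11]. Lemma 2 shows that a bath with a finite propagation speed can produce it exactly.

## V. Liouvillian Gap

We add the dephasing of Ref. [9], $\gamma\sum_v(Z_vAZ_v-A)$, at every site of the head and tail. Let $\Phi$ be the resulting Heisenberg map over one period, restricted to traceless operators. The gap $g_N(\gamma)$ is minus the logarithm of its spectral radius.

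Let $\Pi$ project onto operators that act trivially on the tail, and let $Q=1-\Pi$. In $\Phi$ the link acts first, after which head and tail evolve separately. Hence $\mathcal M_\gamma=\Pi\Phi\Pi$ is the map $A\mapsto A_++\cos2\theta\,A_-$ followed by two dephased kicks of the head. It is independent of $N$ and continuous in $\gamma$, with $\mathcal M_0=\mathcal M$.

**Theorem 2.** *Fix $\gamma>0$. As $N\to\infty$, the spectrum of $\Phi$ away from zero converges, with multiplicities, to that of $\mathcal M_\gamma$. For the random chain this holds almost surely. Consequently the limit (1) exists and*

$$\bar g=-\ln\rho.\tag{7}$$

The difficulty is to exclude slow modes in the tail, including modes that reflect from its far end. We do so by following Pauli strings.

*Pauli paths.* Expand a power of $\Phi$ in sequences of Pauli strings. Step $k$ consists of a free interval with the parity of $k$, followed by a kick. Write the string entering step $k$ as $\prod_vX_v^{x_v(k)}Z_v^{z_v(k)}$, up to a phase. The free interval preserves $x$ and commutes with the dephasing. A path is thus damped by one factor $\zeta=e^{-2\gamma}$ for each entry $x_v(k)=1$.

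Conjugation by $e^{i\pi S/4}$, with $S$ a Pauli string, multiplies every string that anticommutes with $S$ by $S$, up to a phase. On the tail the kick therefore gives $x_v(k+1)=x_v(k)+z_v(k+1)$ modulo 2. The two rows $x(k-1),x(k)$ thus determine the string on the tail. We use the same relation to define the row before the first step. It also follows that $x_v(k+1)+x_v(k-1)$ is the change of $z_v$ during interval $k$. For the random chain this yields

$$x_j(k+1)+x_j(k-1)=x_{j-1}(k)+x_{j+1}(k)+\beta_jx_j(k)\pmod 2,\qquad 1<j<N.\tag{8}$$

In a ladder, the three bonds and the field at an interior site $v$ change $z_v$ by the sum of $x$ over the three neighbors. These neighbors, and $v$ itself at steps $k\pm1$, have the color opposite to that of $v$ at step $k$. Collect the black entries of a ladder in one array indexed by rung and step, and the white entries in another.

No $\pi/8$ bond touches a white site, so *each black array obeys Eq. (8) with $\beta_j\equiv1$ on every path*. While both black arrays vanish, the $\pi/8$ bonds act trivially, and the white arrays obey the same equation.

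Equation (8) propagates fronts. Suppose that rows $k_0-1$ and $k_0$ vanish for $j_0<j\le j_0+d$, and that $x_{j_0}(k_0)=1$. Induction on $i$ gives, for $0\le i\le d/2$,

$$x_{j_0+i}(k_0+i)=1,\qquad x_{j_0+i'}(k_0+i)=0\quad(i<i'\le d-i).\tag{9}$$

The same holds with space or time reversed. Appendix B uses these fronts to prove the following bound.

**Lemma 3.** *Let the $\beta_j$ all equal $1$, or be independent fair bits. Fix $C>0$ and $0<\delta<1/8$. Almost surely, the following holds for all large $N$. Every solution of Eq. (8) on $|k|\le2\delta N$ that has a one in some row $|k|\le\delta N$ contains more than $CN$ ones.*

*Proof of Theorem 2.* Put $n=\lfloor N/10\rfloor$ and $\mathcal B=Q\Phi Q$. A path contributing to $\mathcal B^{2n}$ has steps $-2n\le k<2n$ and is nontrivial on the tail at $k=0$.

For the random chain, Lemma 3 with $\delta=1/12$ shows that the path contains more than $CN$ ones. For the strip there are two cases. If a black array has a one in a row $|k|\le N/12$, we apply the lemma to that array. Otherwise the white arrays obey Eq. (8) on $|k|\le N/12$, and one of them has a one at $k=-1$ or $k=0$. We then apply the lemma with $\delta=1/24$. For the longer ladder, $\delta$ is halved.

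Thus $\mathcal B^{2n}$ is a polynomial in $\zeta$ that vanishes to order at least $CN$ at the origin. For complex $|\zeta|\le1$ it is a product of contractions in the Hilbert-Schmidt norm. The Schwarz lemma, applied to its matrix elements between unit vectors, gives $\|\mathcal B^{2n}\|\le e^{-2\gamma CN}$. Given $0<\epsilon<1$, choose an integer $C$ for which this is at most $\epsilon^{4n}$. Since $\|\mathcal B\|\le1$, for large $N$ we obtain

$$\|\mathcal B^p\|\le\epsilon^p\qquad(p\ge2n).\tag{10}$$

Next consider a path that starts with a trivial tail. It can excite the tail only through the link, which creates a single one at $v_1$. In the strip this entry is black. By Eq. (9) the tail stays nontrivial for the next $\lfloor(N-1)/2\rfloor$ steps. Hence $\Pi\Phi Q\mathcal B^pQ\Phi\Pi=0$ for $p<2n$ and large $N$.

For $|\lambda|\ge2\epsilon$, Eq. (10) makes $\lambda-\mathcal B$ invertible, and

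$$\det(\lambda-\Phi)=\det(\lambda-\mathcal B)\,\det\big(\lambda-\mathcal M_\gamma-\Sigma(\lambda)\big),$$

$$\Sigma(\lambda)=\sum_{p\ge2n}\lambda^{-p-1}\,\Pi\Phi Q\mathcal B^pQ\Phi\Pi,\qquad\|\Sigma(\lambda)\|\le4^{-n}/\epsilon.$$

The last determinant has fixed size. By Hurwitz's theorem, its zeros in $|\lambda|>2\epsilon$ converge to the eigenvalues of $\mathcal M_\gamma$ in that region. Since $\epsilon$ is arbitrary, the first claim follows. Letting $\gamma\to0$ gives Eq. (7). ∎

At fixed $N$ the gap vanishes as $\gamma\to0$. By Lemma 1, the two limits in Eq. (1) therefore fail to commute for every regular head, as anticipated in Ref. [4].

## VI. Relation between OTOC Decay and the Liouvillian Gap

**Theorem 3.** *Take a regular head and either tail. Then $\alpha\ge2\bar g>0$ for all traceless Hermitian $W,V$ on the head. Outside a proper real algebraic subset of the pairs $(W,V)$,*

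$$\alpha=2\bar g.$$

*Proof.* By Eq. (4), for large $t$ the OTOC is a finite sum $\sum_\mu p_\mu(t)\mu^t$ over products $\mu=\lambda_i\lambda_j$. Each $p_\mu$ is a polynomial in $t$ whose coefficients are polynomials in $(W,V)$. Together with Eq. (7), this gives $\alpha\ge2\bar g$. If $\rho=0$, both rates are infinite, so assume $\rho>0$.

Equality holds unless every $p_\mu$ with $|\mu|=\rho^2$ vanishes, which is an algebraic condition on $(W,V)$. Suppose that it holds identically. Then there are $c$ and $0<\eta<\rho^2$ such that

$$|O(t;W,V)|\le c\,\eta^t\qquad\text{whenever }\|W\|,\|V\|\le1.\tag{11}$$

Fix $W$ and $t$, and put $A=W_t$. For a Hermitian $B$ that anticommutes with $Z$, take $V=u^\dagger Bu$, so that $V_1=\cos2\theta\,B$. Subtracting two instances of Eq. (4) leaves

$$\begin{aligned}\Delta(B)&=O(t+1;W,V)-O(t;W,V_1)\\&=\langle(\mathcal M(A)V)^2\rangle+\langle(\mathcal E(A)V)^2\rangle-\cos^22\theta\,\langle(AB)^2\rangle\\&=\sin^22\theta\,\big[\langle(A_+B)^2\rangle-\langle(A_-B)^2\rangle\big].\end{aligned}$$

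Replacing $B$ by $iBZ$ reverses the sign of the last term only. If $A_-\neq0$, choose $B=A_-/\|A_-\|$. Using $\langle A_-^4\rangle\ge\|A_-\|^4$ and Eq. (2), we find

$$\Delta(iBZ)-\Delta(B)=2\sin^22\theta\,\frac{\langle A_-^4\rangle}{\|A_-\|^2}\ge2\big(\|W_t\|^2-\|W_{t+1}\|^2\big).$$

Equation (11) now gives $\|W_t\|^2-\|W_{t+1}\|^2\le2c\,\eta^t$, which also holds when $A_-=0$. By Lemma 1, $W_t\to0$. Summing over later times gives $\|W_t\|^2\le2c\,\eta^t/(1-\eta)$ for every $W$ of norm at most one. Thus $\rho^2\le\eta$, a contradiction. ∎

*The $zz$ correlator.* Label $v_1$ as site $m$. By Eq. (5), $O_1^{zz}(m,t)=\|\mathcal M^t(Z_0)\|^2$. Its rate is $2\bar g$ exactly when $Z_0$ has a component on a leading resonance. We can also treat all $l\le m$ on an open set of heads.

**Corollary.** *Suppose that a head with $h_0^x=0$ satisfies all the other regularity conditions. For all sufficiently small $h_0^x\ne0$, every $O_1^{zz}(l,t)$ with $0\le l\le m$ has $\alpha=2\bar g$.*

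*Proof.* At $h_0^x=0$, the induction of Lemma 1 still reaches $Z_0$. So $Z_0$ is, up to a factor, the only traceless eigenoperator of $\mathcal M$ with $|\lambda|=1$. Its eigenvalue $1$ is algebraically simple because $\mathcal M$ is a contraction. For small $h^x_0$ it continues to the unique leading resonance $\lambda_1$.

By Theorem 1, $\sum_tO(t)\lambda^{-t-1}$ is rational in $\lambda$, with poles only at the products $\lambda_i\lambda_j$. Its integral around a small circle about $1$ is continuous in $h^x_0$. At $h^x_0=0$ we have $O(t)\equiv1$, so the integral is nonzero. It remains nonzero nearby, and the only possible pole inside the circle is $\lambda_1^2$. ∎

*Tails on both sides.* So far an operator could escape in one direction only. Now take a single spin with $h^z=\pi/4$ and $0<h^x<\pi/4$, and attach two independent tails with $\theta=\pi/4$. Delay the schedule of the second tail by one kick, so that the two links alternate.

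**Theorem 4.** *For this system and $W=V=Z$, put $\rho=\cos^22h^x$ and $q=1-\rho$. Then*

$$\bar g=-\ln\rho,\qquad\alpha=-2\ln\frac{\rho+\sqrt{1+q^2}}2.\tag{12}$$

*In particular, $0<\alpha<\bar g<\infty$.*

*Proof.* Both estimates in the proof of Theorem 2 concern one tail at a time, so that theorem still applies. The channel is now the square of $A\mapsto u_F^\dagger A_+u_F$. On traceless operators its only nonzero eigenvalue is $\cos^22h^x$. This gives $\bar g$.

Apply the expansion (6) to each tail. The tail words are orthonormal on average, so $O=\sum_A(\|A_+\|^2-\|A_-\|^2)$, where $A$ runs over their coefficients. The coefficients are built in steps consisting of a link, the field and a kick. Call a tail *silent* until its first letter appears, and *active* afterwards. A silent link splits $A$ into $A_+$ and $iA_-Z$, and the second branch activates the tail. An active link splits $A$ into the four operators $\frac12Z^aAZ^b$, up to phases.

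For each status of the two tails, let $w_I,w_X,w_Y,w_Z$ be the summed squared moduli of the Pauli components. They evolve as a Markov chain, because a kick creates cross terms only between $Y$ and $Z$, and either kind of link removes them. The rules are as follows.

- A silent link, together with the field, leaves the weights unchanged and activates the tail on $X$ and $Y$.
- An active link, together with the field, averages $w_I$ with $w_Z$ and $w_X$ with $w_Y$.
- A kick exchanges $Y$ and $Z$ with probability $q$.

Let $o_k$ be the total of $w_I+w_Z-w_X-w_Y$ after $k$ steps, so that $O(t)=o_{2t}$. Then

$$o_k=\rho\,o_{k-1}+q\,s_k,\qquad o_0=1,\tag{13}$$

where $s_k$ is the total of $w_I-w_Z+w_Y-w_X$ just before the $k$th kick. Branches whose $k$th link was already active contribute nothing to $s_k$. Branches with both tails silent before step $k$ contribute $-1$ for $k=1$ and $(q-\rho)\rho^{k-2}$ for $k\ge2$.

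The remaining branches have exactly one active tail. The first activation occurs at step $k'\ge2$, in state $Y$, with weight $q\rho^{k'-2}$. Per unit weight, it contributes $\rho-q$ to $s_{k'+1}$. The part that leaves the other tail silent reaches step $k'+2$ with

$$(d_+,d_-)\equiv(w_I+w_Z,\ w_X+w_Y)=q(\rho,q).$$

An active link and a kick turn such a pair into

$$(w_I,w_X,w_Y,w_Z)=\tfrac12\,(d_+,\ d_-,\ qd_++\rho d_-,\ \rho d_++qd_-).$$

This contributes $q(d_+-d_-)$ to the next $s$. Only $I$ and $Z$ pass the silent link without activating it. After one more kick, $(d_+,d_-)^{\mathsf T}$ has been multiplied by

$$T=\frac12\begin{pmatrix}1+\rho^2&\rho q\\ \rho q&q^2\end{pmatrix}.$$

Put $c_p=(1,-1)\,T^p\,(\rho,q)^{\mathsf T}$. Solving Eq. (13) gives

$$O(t)=q^4\sum_{p=0}^{t-3}(2t-4-2p)\,\rho^{2t-5-2p}\,c_p+\mathcal O(t\rho^{2t}).$$

The larger eigenvalue of $T$ is $\nu=(\rho+\sqrt{1+q^2})^2/4$, and $1>\nu>T_{11}>\rho$. Its eigenvector is positive, with the first entry larger because $T_{11}>T_{22}$. Hence $c_p/\nu^p$ has a positive limit. By dominated convergence, so does $O(t)/\nu^t$. ∎

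At $h^x=\pi/8$, for example, $\bar g=\ln2$ and $\alpha=-2\ln\cos(\pi/5)\approx0.61\,\bar g$. The slow decay comes from operators that have spread into one tail but not the other. Its rate is not that of any product of resonances, since $\nu>\rho$.

## VII. Conclusions

We have proved that $\alpha=2\bar g$ for generic operators on a generic finite kicked Ising chain continued by a solvable tail. The result holds for spin-1/2 sites and finite-range couplings, with the limits taken in the order of Eq. (1). For the clean strip it involves no averaging. The same construction proves Mori's identification of $\bar g$ with the leading RP resonance for these systems.

The factor of two is not universal. With two tails the gap still gives the leading resonance, but $\alpha/\bar g$ takes every value in $(0,1)$ as $h^x$ varies. OTOC rates in random circuits are also known to depend on the geometry [15]. Our result suggests, without proving it, that placing the evolved operator at the end of the chain matters for the agreement found in Ref. [9].

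The proofs need a tuned tail and a link that acts every second kick. For $2t\le m$ the operator $Z_0(t)$ is unaffected by the tail, but we have not shown that the limits $m\to\infty$ and $t\to\infty$ commute. The relation for the homogeneous infinite chain remains open.

## Appendix A: Traces of Boundary Words

We prove Lemma 2. Cancel equal neighboring letters cyclically. This preserves the trace and the splitting into stretches, and it leaves a nonempty word. A single letter is traceless. Otherwise the cyclic sequence of indices has at most two local maxima and two local minima, which alternate. The earliest index $s_-$ and the latest index $s_+$ thus occur at most twice each, and they alternate if both occur twice.

Put $n=s_+-s_-$ and $c=s_++s_-$. In this appendix $F_k$ refers to the tail alone. Conjugation by $F_c\cdots F_1$ turns $e_s$ into $f_{2s-c}$, where $f_0=Z_{v_1}$ and, for $k>0$,

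$$f_k=(F_{c+k}\cdots F_{c+1})^\dagger Z_{v_1}(F_{c+k}\cdots F_{c+1}),$$

$$f_{-k}=(F_c\cdots F_{c-k+1})Z_{v_1}(F_c\cdots F_{c-k+1})^\dagger.$$

In either direction of time, $k$ kicks and the $k-1$ free intervals between them turn $Z_{v_1}$ into $A\otimes Y_{v_k}$. Here $A$ involves only the sites and fields of the first $k-1$ cells. This is clear for $k=1$. If it holds for $k$, the operator anticommutes with $Z_{v_k}Z_{v_{k+1}}$. The next free interval then gives $B\otimes Z_{v_{k+1}}$, with $B$ involving only the first $k$ cells. The next kick turns $Z_{v_{k+1}}$ into $\pm Y_{v_{k+1}}$, which completes the induction.

So $f_k$ has the form $A\otimes Y_{v_k}$, and $f_{-k}$ has the form $B\otimes Z_{v_{k+1}}$. In particular, $f_{\pm n}$ anticommute with $Z_{v_n}$, while every $f_k$ with $|k|<n$ commutes with it. There are three cases.

1. If $f_{-n}$ occurs once, the word acts as $Z$ on $v_{n+1}$ and is traceless.

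2. If $f_{-n}$ occurs twice and $f_n$ once, the word anticommutes with $Z_{v_n}$ and is traceless.

3. If both occur twice, the word is cyclically $f_{-n}A_1f_nA_2f_{-n}A_3f_nA_4$, where the $A_i$ are products of letters $f_k$ with $|k|<n$.

In the third case, note that $U_{\rm free}^{(c)}$ contains a factor $e^{ihZ_{v_n}}$. For the random chain, $h=\beta_n\pi/4$. In the strip, $v_n$ is black because $n+c$ is even, so we take $h=\frac\pi8Z_{v'}$, where $v'$ is its partner on rung $2n$ of the second ladder.

Among the letters, only $f_{-n}$ involves $\beta_n$ or $v'$, and it does so only through this factor. Thus $f_{-n}=e^{2ihZ_{v_n}}\tilde f$, where $\tilde f$ involves neither and anticommutes with $Z_{v_n}$. The product $\tilde fA_1f_nA_2$ commutes with $Z_{v_n}$, so the word equals

$$e^{4ihZ_{v_n}}\ \tilde fA_1f_nA_2\tilde fA_3f_nA_4 .$$

For the random chain the prefactor is $(-1)^{\beta_n}$, which averages to zero. For the strip it is $iZ_{v_n}Z_{v'}$, whose trace over $v'$ vanishes. ∎

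## Appendix B: Weight of Pauli Paths

We prove Lemma 3. Suppose that a solution as in the lemma has at most $CN$ ones.

*Finding a front.* Call two consecutive rows a pair. A nonzero row that follows an empty pair can have ones only at $j=1$ and $j=N$. By Eq. (9) with $d=N-2$, no later row of the window is then empty, because $4\delta<1/2$. Empty pairs therefore cannot occur both before and after the given one. Reversing time if necessary, assume that there are none with $k\ge\delta N$.

For large $N$, the range $5\delta N/4\le k\le7\delta N/4$ contains at least $\delta N/5$ disjoint pairs. One of them has between $1$ and $5C/\delta$ ones. It has an occupied column next to a run of $d\ge cN$ empty columns, where $0<c\le\delta$ depends only on $C$ and $\delta$. After reflecting space or time if necessary, Eq. (9) applies at some $(j_0,k_0)$.

Put $\ell=\lfloor cN/8\rfloor$, and define the diagonals behind the front by

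$$y_r(i)=x_{j_0+i}(k_0+i+r).$$

Fix an integer $R>64C/c$. It suffices to find $R$ diagonals that each have at least $\ell/4$ ones in $1\le i\le\ell$, because $R\ell/4>CN$ for large $N$. All points used below lie in the window, and the front persists over them, once $N$ is large.

*The case $\beta_j\equiv1$.* We use the standard scaling property of linear automata modulo 2 [16]. Equation (8) says that the sum of the identity and the four unit shifts annihilates $x$. Squaring this operator repeatedly shows that the same holds for shifts by any power of two, $s$. Center this identity at the front point $(j_0+i,k_0+i)$. By Eq. (9), two of its five entries vanish and the central one equals $1$. Hence

$$y_s(i)+y_s(i-s)=1\pmod2,\qquad s<i\le\ell.$$

Each of the diagonals $s=1,2,4,\dots,2^{R-1}$ thus has at least $(\ell-s)/2\ge\ell/4$ ones.

*Independent bits.* For $i\ge1$ and $r\ge0$, Eq. (8) reads

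$$y_{r+1}(i)=y_{r+1}(i-1)+y_{r-1}(i)+y_{r-1}(i+1)+\beta_{j_0+i}\,y_r(i)\pmod 2,$$

with $y_0(i)=1$ and $y_{-1}(i)=0$. Fix $j_0$, the spatial orientation, and the values $y_1(0),\dots,y_{2R}(0)$. The recursion then defines the first $2R$ diagonals as functions of the bits alone.

Induction on $r$, and for each $r$ on $i$, gives two facts. First, $y_{2r+1}(i)$ equals $\beta_{j_0+i+r}$ plus a function of bits with smaller index. Second, $y_{2r+2}(i)$ involves no bit beyond $\beta_{j_0+i+r}$. In the first statement the new bit enters through the last term of the recursion when $r=0$, and through $y_{2r-1}(i+1)$ when $r\geq1$.

For each $r<R$, the variables $y_{2r+1}(1),\dots,y_{2r+1}(\ell)$ are therefore independent fair bits. By Hoeffding's inequality, they contain fewer than $\ell/4$ ones with probability at most $e^{-\ell/8}$. A union bound over $j_0$, the orientation, the initial values and $r$ gives a total probability of at most

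$$2N\,4^R R\,e^{-\ell/8}.$$

This is summable in $N$. By the Borel-Cantelli lemma, almost surely every such front carries the required $R$ diagonals once $N$ is large. ∎
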